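\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks

\title[The regularity threshold for metric discrepancy]{\bf The sharp regularity
threshold for the metric discrepancy of sequences $(a_n\alpha)_{n\geq 1}$ of
polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aistleitner and Larcher proved that if $a_n$ is an integer polynomial in $n$ of
degree $d\geq 2$, then for almost all $\alpha$ the discrepancy of
$(\{a_n\alpha\})_{n\geq1}$ satisfies $ND_N\geq N^{1/2-\ve}$ infinitely often.
They also found sequences of polynomial growth for which $ND_N$ is at most a
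power of $\log N$. We determine exactly how regular the growth must be to force
a large discrepancy, with no arithmetic hypothesis. Let $d>1$ be real. If
$a_n=n^d+\mathcal{O}(n^{d-1})$, then for almost all $\alpha$ the quantity $ND_N$
exceeds a fixed positive power of $N$ infinitely often. If the error term is
multiplied by any function tending to infinity, then $ND_N=N^{o(1)}$ becomes
possible. The lower bound includes sequences of maximal additive energy, for
which the fourth moment method gives no information.
\end{abstract}

\maketitle

\section{Introduction} \label{sect_1}

Let $(a_n)_{n\geq1}$ be a sequence of distinct positive integers. This paper
concerns the distribution of the fractional parts $\{a_n\alpha\}$ for
Lebesgue-almost all $\alpha$. We ask what can be deduced about it from the size
of the numbers $a_n$ alone.

The quality of the distribution is measured by the discrepancy
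$$
D_N=\sup_{0\leq a<b\leq1}
\left|\frac{\#\{1\leq n\leq N:\ \{a_n\alpha\}\in[a,b)\}}{N}-(b-a)\right|.
$$
By a theorem of Weyl~\cite{wey}, $D_N\to0$ for almost all $\alpha$. For strictly
increasing sequences, R.~C.~Baker~\cite{baker} proved that
\begin{equation}\label{baker}
ND_N=\mathcal{O}\left(N^{1/2}(\log N)^{3/2+\ve}\right)
\end{equation}
for almost all $\alpha$. The true order can be far smaller. For $a_n=n$, results
of Khintchine~\cite{khin} give $ND_N=\mathcal{O}((\log N)^{1+\ve})$ almost
everywhere.

Aistleitner and Larcher~\cite{AL} showed that the exponent $1/2$
in~\eqref{baker} is attained by every integer polynomial of degree at least two.
For $a_n=n^2$ this follows from earlier work of Fiedler, Jurkat and
K\"orner~\cite{fjk}. For $a_n=n^d$ with $d=3$ or $d\geq5$, Chen, Kerr, Maynard
and Shparlinski~\cite{ckms} later proved that almost everywhere $ND_N\gg N^{1/2}$
infinitely often.

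In~\cite{AL} the question is raised whether polynomial growth by itself is
responsible for a large discrepancy. It is shown there that the gap condition
\begin{equation}\label{gap}
\frac{a_{n+1}}{a_n}>1+\frac{c}{a_n^{1/d}}
\end{equation}
is compatible with $ND_N=\mathcal{O}((\log N)^{2+\ve})$ for almost all $\alpha$.
The example is a concatenation of long arithmetic progressions, and it does not
follow the function $n^d$ closely. This leaves open where the transition between
the two kinds of behavior takes place. Our main result locates it.

\begin{theorem}\label{th_1}
Let $d>1$ and $\gamma>0$ be real, and let $\omega:\mathbb{N}\to[1,\infty)$ be
non-decreasing. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every sequence $(a_n)_{n\geq1}$ of distinct positive integers with
$$
|a_n-\gamma n^d|\leq\omega(n)\,n^{d-1}\qquad\text{for all large $n$},
$$
there is a $\tau>0$ such that for almost all $\alpha$ we have $ND_N\geq N^\tau$
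for infinitely many $N$.
\item[(ii)] The function $\omega$ is bounded.
\end{enumerate}
\end{theorem}

Consecutive values of $\gamma n^d$ are about $n^{d-1}$ apart. So a polynomially
large discrepancy survives when each term is moved arbitrarily by a bounded
number of gaps, and any unbounded number of gaps is enough to destroy it.

The lower bound holds in a more general and quantitative form. We call $f$ a
\emph{growth function of degree $d>1$} if, for large $x$, it is twice
continuously differentiable and
$$
f(x)\asymp x^d,\qquad f'(x)\asymp x^{d-1},\qquad f''(x)\asymp x^{d-2}.
$$
For large $n$ we define the \emph{displacement} $\delta_n$ of $a_n$ by
$a_n=f(n+\delta_n)$. The displacements are bounded if and only if
$a_n=f(n)+\mathcal{O}(n^{d-1})$.

\begin{theorem}\label{th_2}
Let $f$ be a growth function of degree $d>1$, and let $(a_n)_{n\geq1}$ be a
sequence of distinct positive integers with $|\delta_n|\leq C$ for all large
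$n$. Then the following hold for almost all $\alpha$.
\begin{enumerate}
\item[(a)] We have $ND_N\geq N^{\tau}$ for infinitely many $N$, where
$\tau=\exp(-c_0(C+1)^3)$ and $c_0>0$ is an absolute constant.
\item[(b)] If $\limsup\delta_n-\liminf\delta_n<1$, then for every $\ve>0$ we
have $ND_N\geq N^{1/4-\ve}$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

For polynomials, part (b) reads as follows.

\begin{corollary}\label{co_1}
Let $P$ be a real polynomial of degree at least $2$ with positive leading
coefficient, and let $0\leq\theta<1$. Let $(a_n)_{n\geq1}$ be any sequence of
distinct positive integers with
$$
P(n)\leq a_n\leq P(n)+\theta\,\big(P(n+1)-P(n)\big)
$$
for all large $n$. Then for almost all $\alpha$ and every $\ve>0$ we have
$ND_N\geq N^{1/4-\ve}$ for infinitely many $N$.
\end{corollary}

We write $e(t)=e^{2\pi it}$ and
$$
S_N(\alpha)=\sum_{n=1}^Ne(a_n\alpha),\qquad
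\|S_N\|_1=\int_0^1|S_N(\alpha)|\,d\alpha .
$$
To pass from exponential sums to the discrepancy we use the following result.

\begin{theoremA}[{\cite[Theorem~3]{AL}}]
Let $(a_n)_{n\geq1}$ be integers with $|a_n|\leq n^t$ for some $t$ and all large
$n$, and let $0<\tau<1$. Let $(B_L)_{L\geq1}$ be strictly increasing integers
with $(B')^L\leq B_L\leq B^L$ for some $1<B'<B$. Suppose that
$\|S_{B_L}\|_1>B_L^{\tau-\ve}$ for every $\ve>0$ and all large $L$. Then for
almost all $\alpha$ and every $\ve>0$ we have $ND_N>N^{\tau-\ve}$ for infinitely
many $N$.
\end{theoremA}

Theorem~\ref{th_2} therefore follows from the next theorem, which is a statement
about $L^1$-norms only.

\begin{theorem}\label{th_3}
Under the assumptions of Theorem~\ref{th_2} the following hold for all large
$N$.
\begin{enumerate}
\item[(a)] We have $\|S_N\|_1\geq N^{2\tau}$, where $\tau=\exp(-c_0(C+1)^3)$.
\item[(b)] If $\limsup\delta_n-\liminf\delta_n<1$, then
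$\|S_N\|_1\gg N^{1/4}(\log N)^{-2}$.
\end{enumerate}
\end{theorem}

For much smaller perturbations the full exponent $1/2$ is preserved. This needs
only known estimates, and we include it for comparison. Together
with~\eqref{baker}, it shows that the exponent of $a_n=\lfloor n^d\rfloor$ is
exactly $1/2$ for every real $d>1$.

\begin{theorem}\label{th_4}
Let $d>1$ and $\gamma>0$, and let $(a_n)_{n\geq1}$ be distinct positive integers
with $a_n=\gamma n^d+\mathcal{O}(1+n^{d-2})$. Then for almost all $\alpha$ and
every $\ve>0$ we have $ND_N\geq N^{1/2-\ve}$ for infinitely many $N$.
\end{theorem}

The other half of Theorem~\ref{th_1} is a construction. The sequences we obtain
also satisfy the gap condition~\eqref{gap}.

\begin{theorem}\label{th_5}
Let $d>1$ and $\gamma>0$, and let $\omega(n)\to\infty$. There is a strictly
increasing sequence $(a_n)_{n\geq1}$ of positive integers which
satisfies~\eqref{gap} for some $c>0$, which satisfies
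$$
|a_n-\gamma n^d|\leq\omega(n)\,n^{d-1}\qquad\text{for all large $n$},
$$
and for which $ND_N=\mathcal{O}(N^\ve)$ for almost all $\alpha$ and every
$\ve>0$.
\end{theorem}

We add some comments on the method and on what remains open. The lower bounds
for $\|S_N\|_1$ in~\cite{AL,AL2} come from the inequality
$\|S_N\|_1\geq N^{3/2}E_N^{-1/2}$. Here $E_N$ is the additive energy, that is,
the number of solutions of $a_k+a_l=a_m+a_n$ with indices at most $N$. The same
inequality underlies the bounds for convex sequences in~\cite{AL2,gar}. It
cannot give Theorem~\ref{th_3}. To see this, fix a small $\eta>0$ and, for large
$n$, round $n^d$ down to a multiple of the largest power of $2$ not exceeding
$\eta n^{d-1}$. The displacements are $\mathcal{O}(\eta)$. However, the terms
with $N/2<n\leq N$ lie in an arithmetic progression of length $\mathcal{O}(N)$,
so that $E_N\gg N^3$.

Our hypothesis controls the phases $e(a_n\alpha)$ only for
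$|\alpha|\ll N^{1-d}$. To reach the other values of $\alpha$, we use that the
Wiener norm is an algebra norm. We group the $a_n$ into cells of about the length
of a gap, and remove the unknown phases by multiplying with the complex
conjugate. It follows that if $\|S_N\|_1$ is small, then the number of terms per
cell is close to a function of small Wiener norm. This is played against the
classical fact that an exponential with curved phase has large Wiener norm
(see~\cite{kah}). For large $C$ the displacements can hide the curvature on any
given scale. We then select a long range of scales on which they have little
effect, by a pigeonhole argument of the kind used by Bourgain~\cite{bou}. For
Theorem~\ref{th_5} we expand the required density in the digits of the variable,
and use that each term which matters involves only a small proportion of the
digits.

The threshold in Theorem~\ref{th_1} is sharp, but we do not claim this for the
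exponents in Theorem~\ref{th_2}. The exponent in (a) must tend to zero as
$C\to\infty$ (see the end of Section~\ref{sect_4}), and we do not know the
correct rate. Nor do we know whether $1/4$ can be replaced by $1/2$ in (b). Our
method does not give the exact order of $ND_N$ for polynomials of degree at least
three, where a law of the iterated logarithm is the natural guess.

In Section~\ref{sect_2} we prove Theorem~\ref{th_3} and deduce
Theorem~\ref{th_2}. Section~\ref{sect_3} contains the proof of
Theorem~\ref{th_4}. In Section~\ref{sect_4} we prove Theorem~\ref{th_5} and
complete the proof of Theorem~\ref{th_1}. Throughout, $\|t\|$ denotes the
distance from a real number $t$ to the nearest integer.

\section{Proofs of Theorem~\ref{th_3} and Theorem~\ref{th_2}} \label{sect_2}

In this section $N$ is large, and implied constants may depend on $f$ and on the
sequence unless we call them absolute. Put $W=\|S_N\|_1$. Since $S_N$ has a
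Fourier coefficient equal to $1$, we have $W\geq1$.

Let $F$ be the inverse function of $f$, defined for large arguments. Then
$$
F(y)\asymp y^{1/d},\qquad F'(y)\asymp y^{1/d-1},\qquad -F''(y)\asymp y^{1/d-2},
$$
and $F(a_n)=n+\delta_n$. Consequently the counting function
$\cN(y)=\#\{n\geq1:\ a_n<y\}$ satisfies
\begin{equation}\label{count}
|\cN(y)-F(y)|\leq R:=C+1
\end{equation}
for all large $y$. Fix a constant $0<c\leq1$, and set
$$
G=\lfloor cN^{d-1}\rfloor,\qquad
X=\left\lfloor\frac{f(N/2)}{2G}\right\rfloor,\qquad \varphi(x)=F(Gx).
$$
We have $X\asymp N$, and for real $x\in[X,2X]$ we have
\begin{equation}\label{phi}
\varphi'(x)\asymp1,\qquad -\varphi''(x)\asymp X^{-1}.
\end{equation}
Moreover, $\varphi'(x)\leq C_f\,c$ on this interval, where $C_f$ depends only on
$f$.

For an integer $x$ with $X\leq x<2X$ we call $[Gx,G(x+1))$ the \emph{cell} $x$.
By~\eqref{count} the terms $a_n$ in these cells have large indices, and since
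$a_n<f(N/2)$ they have $n\leq N$. Let $m(x)$ be the number of terms in the cell
$x$. By~\eqref{count} and~\eqref{phi} there is a constant $m_0\geq1$ with
$m(x)\leq m_0$.

We identify $\{X,\dots,2X-1\}$ with $\Z/X\Z$, and write $\E$ for the average over
this group. For a function $u$ on it, let
$$
\widehat u(\xi)=\E\,u(x)e(-\xi x/X),\qquad
\|u\|_A=\sum_{\xi\bmod X}|\widehat u(\xi)|,\qquad \|u\|_2^2=\E|u|^2 .
$$
The Wiener norm $\|\cdot\|_A$ is invariant under translation and complex
conjugation, and
\begin{equation}\label{algebra}
\|uv\|_A\leq\|u\|_A\|v\|_A,\qquad
|\E\,u\overline v|\leq\|u\|_A\max_\xi|\widehat v(\xi)|.
\end{equation}
Summing geometric series shows that the indicator function of an interval has
Wiener norm $\ll\log X$, and that the same is true for $x\mapsto e(tx)$,
$X\leq x<2X$, uniformly in real $t$. By partial summation, a bounded monotone
function on $\{X,\dots,2X-1\}$ also has Wiener norm $\ll\log X$.

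For $\theta\in[0,1]$ define
$$
u_\theta(x)=\sum_{n:\ Gx\leq a_n<G(x+1)}e(a_n\theta).
$$

\begin{lemma}\label{le_1}
We have
\begin{equation}\label{mean}
\int_0^1\|u_\theta\|_A\,d\theta\ll W(\log N)^2 .
\end{equation}
For every $0<\eta\leq1$ there is a real function $\widetilde m$ on $\Z/X\Z$ with
$$
\max_x|m(x)-\widetilde m(x)|\leq\eta,\qquad
\|\widetilde m\|_A\ll\eta^{-2}W^2(\log N)^5,
$$
where the implied constant does not depend on $\eta$.
\end{lemma}

\begin{proof}
Let $K(t)=\sum_{b=0}^{G-1}e(-bt)$, so that $\int_0^1|K(t)|\,dt\ll\log N$. By
orthogonality,
$$
u_\theta(x)=\int_0^1S_N(\theta+t)K(t)e(-Gtx)\,dt .
$$
Hence
$$
\|u_\theta\|_A\ll\log X\int_0^1|S_N(\theta+t)|\,|K(t)|\,dt,
$$
and integration over $\theta$ gives~\eqref{mean}.

Since the $a_n$ are distinct, $\int_0^1|u_\theta(x)|^2\,d\theta=m(x)$. Also
$0\leq|u_\theta(x)|^2\leq m_0^2$. Put $Q=\lceil m_0^4\eta^{-2}\log X\rceil$,
choose $\theta_1,\dots,\theta_Q$ independently and uniformly in $[0,1]$, and let
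$$
\widetilde m=\frac1Q\sum_{i=1}^Q|u_{\theta_i}|^2 .
$$
For each $x$, Hoeffding's inequality bounds the probability of
$|\widetilde m(x)-m(x)|>\eta$ by $2\exp(-2Q\eta^2m_0^{-4})\leq2X^{-2}$. So the
first required property fails with probability at most $2/X<1/2$.

Let $\Lambda$ be the integral in~\eqref{mean}. By Markov's inequality,
$\sum_i\|u_{\theta_i}\|_A\leq2Q\Lambda$ with probability at least $1/2$. In this
case~\eqref{algebra} gives
$$
\|\widetilde m\|_A\leq\frac1Q\sum_{i=1}^Q\|u_{\theta_i}\|_A^2
\leq4Q\Lambda^2\ll\eta^{-2}W^2(\log N)^5 .
$$
Thus some choice of the $\theta_i$ has both properties.
\end{proof}

For a positive integer $M$ we define an averaging operator on $\Z/X\Z$ by
$$
T_Mg(x)=\frac1M\sum_{h=0}^{M-1}g(x+h).
$$

\begin{lemma}\label{le_2}
Let $M_0,M_1,\dots,M_J$ be positive integers with $M_{j+1}\geq2M_j$. Then for
every function $g$ on $\Z/X\Z$ we have
$$
\sum_{j=0}^{J-1}\|T_{M_j}g-T_{M_{j+1}}g\|_2^2\leq c_1\|g\|_2^2,
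$$
where $c_1$ is an absolute constant.
\end{lemma}

\begin{proof}
The operator $T_M$ multiplies $\widehat g(\xi)$ by $\mu_M(\xi/X)$, where
$\mu_M(t)=M^{-1}\sum_{h=0}^{M-1}e(ht)$. We have
$$
|\mu_M(t)-1|\leq\pi M\|t\|,\qquad
|\mu_M(t)|\leq\min\left(1,\frac1{2M\|t\|}\right).
$$
Therefore $|\mu_{M_j}(t)-\mu_{M_{j+1}}(t)|$ is at most $2\pi M_{j+1}\|t\|$, and
also at most $(M_j\|t\|)^{-1}$. We use the first bound when $M_{j+1}\|t\|\leq1$
and the second when $M_j\|t\|\geq1$. At most one index $j$ remains. Summing the
two geometric series, we see that $\sum_j|\mu_{M_j}(t)-\mu_{M_{j+1}}(t)|^2$ is
bounded by an absolute constant. The lemma follows from Parseval's identity.
\end{proof}

The next lemma says that a slowly varying function cannot cancel the curvature
of $\varphi$.

\begin{lemma}\label{le_3}
Let $H$ be an integer with $1\leq H\leq X^{1/4}$. Let $v$ be a real function with
$|v(x+1)-v(x)|\leq2RH^{-2}$ for all integers $x$. Then, uniformly in real $t$,
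$$
\sum_{X\leq x<2X}e\big(\varphi(x)+v(x)-tx\big)\ll\frac{X\log X}{H}.
$$
\end{lemma}

\begin{proof}
Split the range of summation into blocks $[y,y+H)$, with fewer than $H$ terms
left over. For $0\leq h<H$ we have, by~\eqref{phi},
$$
\varphi(y+h)+v(y+h)=\varphi(y)+v(y)+h\varphi'(y)
+\mathcal{O}\left(H^2X^{-1}+H^{-1}\right),
$$
and the error term is $\mathcal{O}(H^{-1})$. So the sum is
$$
\ll H+\frac XH+\sum_y\min\left(H,\frac1{\|\varphi'(y)-t\|}\right).
$$
By~\eqref{phi}, the numbers $\varphi'(y)$ lie in an interval of bounded length,
and any two of them differ by $\gg H/X$. Hence the sum over $y$ is
$\ll H+(X/H)\log X$. Since $H\leq X/H$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_3}]
We begin with (b). There are a $\rho>0$ and an interval of length $1-3\rho$ which
contains $\delta_n$ for all large $n$. Thus $F(a_{n+1})-F(a_n)\geq3\rho$ for
large $n$. Choose $c$ so small that $\varphi'\leq\rho$ on $[X,2X]$. Then each
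cell contains at most one term, so $m=u_\theta\overline{u_\theta}$ for every
$\theta$. By~\eqref{algebra} and~\eqref{mean},
\begin{equation}\label{mnorm}
\|m\|_A\ll W^2(\log N)^4 .
\end{equation}

If the cell $x$ contains $a_n$, then
$n+\delta_n-\rho\leq\varphi(x)\leq n+\delta_n$. So whenever $m(x)=1$, the number
$\varphi(x)$ lies modulo one in a fixed arc of length $1-2\rho$. Let $\psi$ be a
real smooth function of period $1$ and mean zero which equals $1$ on this arc,
and write $\psi(t)=\sum_{k\neq0}\psi_ke(kt)$. Van der Corput's second derivative
estimate \cite[Theorem~2.2]{GK} and~\eqref{phi} give
$$
\sum_{X\leq x<2X}e\big(k\varphi(x)-tx\big)\ll(|k|X)^{1/2}
$$
for all integers $k\neq0$ and all real $t$. Since $\sum_k|\psi_k||k|^{1/2}$
converges, all Fourier coefficients of $x\mapsto\psi(\varphi(x))$ on $\Z/X\Z$ are
$\ll X^{-1/2}$. By~\eqref{count} and~\eqref{phi} we have $\E\,m\gg1$.
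Now~\eqref{algebra} and~\eqref{mnorm} yield
$$
1\ll\E\,m(x)=\E\,m(x)\psi(\varphi(x))\ll W^2(\log N)^4X^{-1/2},
$$
which is (b).

For (a) we take $c=1$ and consider the function
$$
g(x)=\cN(Gx)-\varphi(x),\qquad X\leq x<2X,
$$
extended with period $X$. We have $|g|\leq R$ by~\eqref{count}, and
\begin{equation}\label{integer}
\varphi(x)+g(x)\in\Z\qquad\text{for }X\leq x<2X .
\end{equation}
Set
$$
k=\lceil110R\rceil,\qquad J=\lceil10^4c_1R^2\rceil,\qquad
M_0=\lceil W^2(\log N)^6\rceil,\qquad M_{j+1}=M_j^{8k+4}.
$$
We will show that
\begin{equation}\label{goal}
M_J>X^{1/2}.
\end{equation}
This implies $W\geq N^{\tau_0}$ for large $N$, with $\tau_0=\frac15(8k+4)^{-J}$.
Since $\log(2/\tau_0)\leq c_0R^3$ for an absolute constant $c_0$, part (a)
follows.

Suppose that~\eqref{goal} fails. By Lemma~\ref{le_2} there is a $j<J$ such that
$M=M_j$ and $M'=M_{j+1}$ satisfy
\begin{equation}\label{quiet}
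\|T_Mg-T_{M'}g\|_2\leq\frac1{100}.
\end{equation}

We first approximate $g-T_Mg$ by a function of small Wiener norm. Write
$\Delta g(x)=g(x+1)-g(x)$. For $X\leq x\leq2X-2$ we have
$$
\Delta g(x)=m(x)-\big(\varphi(x+1)-\varphi(x)\big),
$$
and for $x=2X-1$ the two sides differ by at most $2R$. The function
$\varphi(x+1)-\varphi(x)$ is bounded and monotone. Hence
$\|\Delta g-m\|_A\ll\log X$. Next,
$$
g(x)-T_Mg(x)=-\frac1M\sum_{h=0}^{M-1}\sum_{i=0}^{h-1}\Delta g(x+i).
$$
The right-hand side is a combination of translates of $\Delta g$, and the
absolute values of the coefficients add up to at most $M$. Take $\widetilde m$
from Lemma~\ref{le_1} with $\eta=1/(100M)$, and replace $\Delta g$ in this
combination by $\Delta g-m+\widetilde m$. We obtain a real function $w$ with
\begin{equation}\label{w}
\max_x|g(x)-T_Mg(x)-w(x)|\leq\frac1{100}
\end{equation}
and $\|w\|_A\ll M^3W^2(\log N)^5$. Since $M\geq M_0$, for large $N$ we have
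$\|w\|_A\leq M^4$. By~\eqref{w} we also have $|w|\leq3R$.

Let $p$ be the Taylor polynomial of degree $k$ of $t\mapsto e(-t)$ at $0$. For
real $t$ with $|t|\leq3R$,
\begin{equation}\label{taylor}
|e(-t)-p(t)|\leq\frac{(6\pi R)^{k+1}}{(k+1)!}
\leq\left(\frac{52R}{k+1}\right)^{k+1}\leq\frac1{100}.
\end{equation}
By~\eqref{algebra},
\begin{equation}\label{pw}
\|p(w)\|_A\leq\exp(2\pi)\,M^{4k}.
\end{equation}

Now consider the function
$$
z(x)=e\big(\varphi(x)+T_{M'}g(x)\big),\qquad X\leq x<2X .
$$
By~\eqref{integer} we can also write it as
$$
z=e\big(-(g-T_Mg)\big)\;e\big(T_{M'}g-T_Mg\big).
$$
Thus~\eqref{quiet}, \eqref{w} and~\eqref{taylor} give
$\|z-p(w)\|_2\leq(4\pi+1)/100<1/2$. As $|z|=1$, it follows that
\begin{equation}\label{corr}
|\E\,p(w)\overline z|\geq\frac12 .
\end{equation}

On the other hand, put $H=M^{4k+2}$, so that $H^2=M'\leq X^{1/2}$. We have
$$
|T_{M'}g(x+1)-T_{M'}g(x)|=\frac{|g(x+M')-g(x)|}{M'}\leq\frac{2R}{H^2}.
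$$
Lemma~\ref{le_3} therefore gives $\max_\xi|\widehat z(\xi)|\ll H^{-1}\log X$.
Together with~\eqref{algebra} and~\eqref{pw}, this shows that
$$
|\E\,p(w)\overline z|\ll\frac{M^{4k}\log X}{M^{4k+2}}\ll(\log N)^{-11}.
$$
For large $N$ this contradicts~\eqref{corr}. So~\eqref{goal} holds, and the proof
is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_2} and Corollary~\ref{co_1}]
We have $a_n\ll n^d$, so we may apply Theorem~A with $B_L=2^L$. By
Theorem~\ref{th_3} its hypothesis holds with the exponent $2\tau$ in case (a),
and with the exponent $1/4$ in case (b). This gives Theorem~\ref{th_2}. In the
corollary we take $f=P$. Since $P'(n+t)/P'(n)\to1$ uniformly for $0\leq t\leq1$,
we have $0\leq\delta_n\leq\theta+o(1)$, and (b) applies.
\end{proof}

\section{Proof of Theorem~\ref{th_4}} \label{sect_3}

We use the following theorem of Robert and Sargos \cite[Theorem~2]{RS}.

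\begin{lemma}\label{le_4}
Let $\kappa\neq0,1$ be real and let $\ve>0$. For $M\geq2$ and $\delta>0$, the
number of integer quadruples in $(M,2M]^4$ with
$$
|m_1^\kappa+m_2^\kappa-m_3^\kappa-m_4^\kappa|\leq\delta M^\kappa
$$
is $\ll_{\kappa,\ve}M^{2+\ve}+\delta M^{4+\ve}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th_4}]
Let $S=S_{2N}-S_N$. It is enough to show that $\|S\|_1\gg N^{1/2-\ve}$ for every
$\ve>0$. Indeed, we can then apply Theorem~A, taking for $B_L$ whichever of $4^L$
and $2\cdot4^L$ gives the larger $L^1$-norm.

Suppose first that $d\geq2$. A solution of $a_{n_1}+a_{n_2}=a_{n_3}+a_{n_4}$ with
$N<n_i\leq2N$ satisfies $|n_1^d+n_2^d-n_3^d-n_4^d|\ll N^{d-2}$. So
$\int_0^1|S|^4\ll N^{2+\ve}$ by Lemma~\ref{le_4}. As in~\cite{AL}, H\"older's
inequality gives
$$
N=\int_0^1|S|^2\leq\|S\|_1^{2/3}\left(\int_0^1|S|^4\right)^{1/3},
$$
and the claim follows.

Now let $1<d<2$. Write $a_n=\gamma n^d+\xi_n$ with $|\xi_n|\leq C$. Choose
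$0<\eta<1/2$ with $\exp(4\pi\eta C)\leq5/4$, and put
$$
I=[\eta,2\eta],\qquad V(\alpha)=\sum_{N<n\leq2N}e(\alpha\gamma n^d).
$$
The gaps between the frequencies $\gamma n^d$ tend to infinity. By the mean value
theorem of Montgomery and Vaughan~\cite{MV} we therefore have, uniformly in the
coefficients $b_n$,
$$
\int_I\Big|\sum_{N<n\leq2N}b_ne(\alpha\gamma n^d)\Big|^2d\alpha
=(\eta+o(1))\sum_{N<n\leq2N}|b_n|^2 .
$$
Thus $\|V\|_{L^2(I)}^2\sim\eta N$. Expanding $e(\alpha\xi_n)$ in its power series
and using Minkowski's inequality, we also get
$\|S-V\|_{L^2(I)}\leq(1/4+o(1))(\eta N)^{1/2}$. Hence
\begin{equation}\label{SV}
\int_I|S|\,|V|\gg N .
\end{equation}

Next we estimate the fourth moment of $V$. Put $\kappa=d/(d-1)>2$ and
$M=N^{d-1}$. The van der Corput transformation \cite[Lemma~3.6]{GK} gives,
uniformly for $\alpha\in I$,
$$
V(\alpha)=e(1/8)\sum_{m:\ N<x_m\leq2N}
\frac{e(-\beta m^\kappa)}{\big(\alpha\gamma d(d-1)x_m^{d-2}\big)^{1/2}}
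+\mathcal{O}\big(N^{1-d/2}\big),
$$
where
$$
x_m=\left(\frac m{\alpha\gamma d}\right)^{1/(d-1)},\qquad
\beta=(d-1)d^{-\kappa}(\alpha\gamma)^{-1/(d-1)} .
$$
The weights are monotone in $m$ and of size $\asymp N^{1-d/2}$. The integers $m$
which occur form a subinterval of an interval $\mathcal M$ that does not depend
on $\alpha$ and whose endpoints are $\asymp M$. We remove the weights by partial
summation and detect the subinterval by orthogonality. This gives
$$
|V(\alpha)|\ll N^{1-d/2}\left(1+\int_0^1
\Big|\sum_{m\in\mathcal M}e(\beta m^\kappa+tm)\Big|
\min\left(M,\frac1{\|t\|}\right)dt\right).
$$
As $\alpha$ runs through $I$, the variable $\beta$ runs through a fixed compact
interval, and $|d\beta/d\alpha|\asymp1$. Split $\mathcal M$ into
$\mathcal{O}(1)$ dyadic ranges. For each of them, majorizing the range of $\beta$
by a Fej\'er kernel shows that the fourth moment of the inner sum is at most a
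constant times the number of solutions of
$|m_1^\kappa+m_2^\kappa-m_3^\kappa-m_4^\kappa|\leq1$, uniformly in $t$. By
Lemma~\ref{le_4} this number is $\ll M^{2+\ve}$, because $\kappa>2$. Minkowski's
inequality now yields
$$
\|V\|_{L^4(I)}\ll N^{1-d/2}M^{1/2+\ve}\ll N^{1/2+\ve}.
$$
Finally, by~\eqref{SV} and H\"older's inequality,
$$
N\ll\|S\|_1^{1/2}\left(\int_0^1|S|^2\right)^{1/4}\|V\|_{L^4(I)}
\ll\|S\|_1^{1/2}N^{3/4+\ve}.
$$
So $\|S\|_1\gg N^{1/2-2\ve}$, as required.
\end{proof}

\section{Proofs of Theorem~\ref{th_5} and Theorem~\ref{th_1}} \label{sect_4}

In this section $F(y)=(y/\gamma)^{1/d}$, and all constants may depend on $d$ and
$\gamma$. We construct the sequence in dyadic blocks. The parameter $\lambda$ in
the following lemma will correct the counting error of the earlier blocks.

\begin{lemma}\label{le_5}
For every integer $k\geq1$ there are constants $K(k)\geq1$ and $L_0(k)$ with the
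following property. Let $L\geq L_0(k)$ be an integer, let $Y=2^L$, and let
$\lambda$ be real with $|\lambda|\leq L$. Then there is a set $\mathcal A$ of
integers in $[Y,2Y)$ such that:
\begin{enumerate}
\item[(i)] all elements of $\mathcal A$ are multiples of a divisor $s$ of $Y$
with $s\geq Y/(8F(Y))$;
\item[(ii)] for $Y\leq y\leq2Y$ we have
$$
\left|\#\big(\mathcal A\cap[Y,y)\big)-\big(F(y)-F(Y)\big)
-\lambda\,\frac{y-Y}{Y}\right|\leq K(k);
$$
\item[(iii)] we have
$$
\int_0^1\max_{y}\Big|\sum_{a\in\mathcal A,\ a<y}e(a\alpha)\Big|\,d\alpha
\leq F(Y)^{3/\sqrt k}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof implied constants may depend on $k$, and $L$ is large in terms of
$k$. Put $\nu=F(Y)$ and $r=2^k$. Let $X$ be the power of $2$ with
$4\nu\leq rX<8\nu$, and put $s=Y/(rX)$. Since $d>1$, the number $s$ is an integer
and has the properties stated in (i). The elements of $\mathcal A$ will be chosen
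among the numbers
$$
Y+s(rx+j),\qquad0\leq x<X,\quad0\leq j<r .
$$
Let $B$ be the largest power of $2$ with $B^{k+1}\leq X$, and let $B_0=X/B^k$.
Then $B\leq B_0<2^{k+1}B$. We write each $x$ in digits,
$$
x=\sum_{l=0}^kx_lB^{k-l},\qquad0\leq x_0<B_0,\quad0\leq x_1,\dots,x_k<B .
$$
Thus
$$
\frac xX=\frac{x_0}{B_0}+u_1+\dots+u_k,\qquad
u_l=\frac{x_l}{B_0B^l}\leq B^{-l}.
$$

We first split the required density into $r$ parts, each depending on few digits.
Let $\chi(u)=d^{-1}(1+u)^{1/d-1}$. The increment of $F$ belonging to $x$ is
$$
\rho(x):=F\big(Y+rs(x+1)\big)-F(Y+rsx)
=\frac\nu X\,\chi\left(\frac xX\right)+\mathcal{O}\left(\frac1X\right).
$$
Expand $\chi$ at $x_0/B_0$ to order $k$, and multiply out the powers of
$u_1+\dots+u_k$. The Taylor remainder is
$\mathcal{O}(B^{-k-1})=\mathcal{O}(1/X)$, and so is every product
$u_{l_1}\cdots u_{l_p}$ with $l_1+\dots+l_p>k$. Hence
\begin{equation}\label{expansion}
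\rho(x)=\frac\nu X\,\chi\left(\frac{x_0}{B_0}\right)
+\sum_{p=1}^k\ \sum_{\substack{l_1,\dots,l_p\geq1\\ l_1+\dots+l_p\leq k}}
\frac{\nu}{p!\,X}\,\chi^{(p)}\left(\frac{x_0}{B_0}\right)u_{l_1}\cdots u_{l_p}
+\mathcal{O}\left(\frac1X\right).
\end{equation}
The double sum has $1+2+\dots+2^{k-1}=r-1$ terms. We denote them by
$t_1(x),\dots,t_{r-1}(x)$; each is $\mathcal{O}(1/B)$. Since
$l_1+\dots+l_p\leq k$, at most $\sqrt{2k}$ \emph{distinct} indices $l_i$ occur in
any one term. Put $t_0(x)=\lambda/X$. For $0\leq j<r$ let $\sigma_j(x)$ be the
number
$$
\frac\nu{rX}\,\chi\left(\frac{x_0}{B_0}\right)+t_j(x),
$$
rounded down to a multiple of $1/X$. The first summand lies between $1/(16d)$ and
$1/4$, so $0<\sigma_j(x)<1$ for large $L$. The function $\sigma_j$ depends only
on the digits $x_l$ with $l$ in a set $I_j$, where
\begin{equation}\label{few}
0\in I_j,\qquad\#I_j\leq1+\sqrt{2k}.
\end{equation}
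By~\eqref{expansion},
\begin{equation}\label{density}
\sum_{j=0}^{r-1}\sigma_j(x)=\rho(x)+\frac\lambda X
+\mathcal{O}\left(\frac1X\right).
\end{equation}

Now we round each part separately. Define
$$
\Phi_j(x)=\sum_{0\leq v<x}\sigma_j(v),\qquad
\mathcal E_j=\big\{0\leq x<X:\
\lfloor\Phi_j(x+1)\rfloor>\lfloor\Phi_j(x)\rfloor\big\},
$$
and
$$
\mathcal A=\big\{Y+s(rx+j):\ 0\leq j<r,\ x\in\mathcal E_j\big\}.
$$
For an integer $z$ with $0\leq z\leq X$, the set $\mathcal E_j$ has exactly
$\lfloor\Phi_j(z)\rfloor$ elements below $z$. For $y=Y+rsz$ we therefore get
from~\eqref{density}
$$
\#\big(\mathcal A\cap[Y,y)\big)=\sum_{j=0}^{r-1}\lfloor\Phi_j(z)\rfloor
=F(y)-F(Y)+\lambda\,\frac{y-Y}Y+\mathcal{O}(1).
$$
Between two consecutive such values of $y$, both sides change by
$\mathcal{O}(1)$. This proves (ii).

It remains to prove (iii). Fix $j$, and fix the digits $x_l$ with $l\in I_j$.
Then $\sigma_j(x)$ is a constant $\sigma$. We claim that $\Phi_j$ is an affine
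function of the remaining digits,
\begin{equation}\label{affine}
\Phi_j(x)=\beta+\sum_{l\notin I_j}\beta_lx_l .
\end{equation}
To see this, classify the integers $v<x$ by the first position $l$ at which the
digits of $v$ and $x$ differ. In the class $l$ we have $v_i=x_i$ for $i<l$ and
$0\leq v_l<x_l$, while the later digits of $v$ are arbitrary. If $l\in I_j$, the
sum of $\sigma_j(v)$ over this class depends only on the fixed digits. If
$l\notin I_j$, each of the $x_l$ possible values of $v_l$ contributes the same
amount $\beta_l$, which again depends only on the fixed digits. This
gives~\eqref{affine}.

We have $x\in\mathcal E_j$ if and only if $\{\Phi_j(x)\}\geq1-\sigma$. This says
that the integer $X\Phi_j(x)$ lies in a fixed interval modulo $X$. So, for our
fixed digits, the indicator function of $\mathcal E_j$ equals
$$
\sum_{h=0}^{X-1}b_h\,e\big(h\Phi_j(x)\big),\qquad\text{where}\quad
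\sum_{h=0}^{X-1}|b_h|\ll\log X .
$$
Each set $\{x:\ 0\leq x<z\}$ is a disjoint union of at most $k+1$ sets on which
the digits run independently through intervals. On such a set the sum of
$e(h\Phi_j(x)+\xi x)$ over the remaining digits is a product of geometric sums,
by~\eqref{affine}. Put $\Psi(t)=\min(B,\|t\|^{-1})$, and note that $\Psi\geq1$.
Uniformly in $z$, the contribution of our fixed digits to
$\sum_{x\in\mathcal E_j,\,x<z}e(\xi x)$ is in absolute value at most
\begin{equation}\label{majorant}
(k+1)\sum_{h=0}^{X-1}|b_h|\prod_{l\notin I_j}\Psi\big(B^{k-l}\xi+h\beta_l\big).
\end{equation}

For a non-negative function $U$ of period $1$ and any real $t$ we have
$$
\int_0^1\Psi(\xi+t)U(B\xi)\,d\xi
=\int_0^1U(\zeta)\,\frac1B\sum_{v=0}^{B-1}
\Psi\left(\frac{\zeta+v}B+t\right)d\zeta
\ll\log B\int_0^1U(\zeta)\,d\zeta .
$$
Applying this $k$ times, we find that for all real $\theta_0,\dots,\theta_{k-1}$
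$$
\int_0^1\prod_{i=0}^{k-1}\Psi(B^i\xi+\theta_i)\,d\xi\ll(\log B)^k .
$$
Since $\Psi\geq1$, it follows that the integral of~\eqref{majorant} over
$\xi\in[0,1]$ is $\ll(\log X)^{k+1}$. By~\eqref{few} there are
$\ll X^{(1+\sqrt{2k})/(k+1)}$ choices for the fixed digits. We sum over these and
over $j$, and substitute $\xi=rs\alpha$, which preserves Lebesgue measure modulo
one. This shows that the integral in (iii) is
$$
\ll X^{(1+\sqrt{2k})/(k+1)}(\log X)^{k+1}.
$$
As $X\asymp F(Y)$ and $(1+\sqrt{2k})/(k+1)<3/\sqrt k$, we obtain (iii) for large
$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_5}]
Replacing $\omega(n)$ by $\inf_{m\geq n}\omega(m)$, we may assume that $\omega$
is non-decreasing. We may also assume that $K(k)$ is non-decreasing in $k$. Take
a large $L_1$. For $L\geq L_1$ choose non-decreasing integers $k(L)$ which tend
to infinity so slowly that $K_L:=K(k(L))$ satisfies
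$$
L\geq L_0(k(L)),\qquad K_L\leq L,\qquad K_L=o(\omega(L)).
$$

The sequence starts with $1,2,\dots,\lfloor F(2^{L_1})\rfloor$, and has no other
terms below $2^{L_1}$. As before, $\cN(y)$ denotes the number of terms below $y$.
Suppose that the terms below $2^L$ have been chosen, and that
$$
\lambda_L:=F(2^L)-\cN(2^L)\qquad\text{satisfies}\qquad|\lambda_L|\leq K_L .
$$
This is true for $L=L_1$. The terms in $[2^L,2^{L+1})$ are then defined to be the
elements of the set $\mathcal A_L$ given by Lemma~\ref{le_5} with $k=k(L)$ and
$\lambda=\lambda_L$. By (ii) with $y=2^{L+1}$ we have
$|\lambda_{L+1}|\leq K_L\leq K_{L+1}$, so the construction continues. By (ii) we
also have
$$
|\cN(y)-F(y)|\leq2K_L\qquad\text{for }2^L\leq y\leq2^{L+1}.
$$

Let $a_n\in\mathcal A_L$. Since $\cN(a_n)=n-1$, we get $|F(a_n)-n|\leq3K_L$. In
particular $n\asymp2^{L/d}$, so that $n\geq L$ for large $n$. Hence
$$
|a_n-\gamma n^d|\ll K_L\,n^{d-1}=o\big(\omega(n)\,n^{d-1}\big).
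$$
By (i) we have $a_{n+1}-a_n\geq2^L/(8F(2^L))\gg a_n^{1-1/d}$, also when $a_n$ is
the last element of $\mathcal A_L$. This gives~\eqref{gap}.

Finally we estimate the discrepancy. Let $U_L(\alpha)$ be the integrand in (iii)
for the set $\mathcal A_L$, and fix $\ve>0$. Since $k(L)\to\infty$, we have
$\int_0^1U_L\ll2^{\ve L}$. If $a_N\in\mathcal A_L$, then $N\leq2^{L+1}$, and the
Erd\H os--Tur\'an inequality (see~\cite{knu}) gives
$$
ND_N\ll\frac N{2^L}+\sum_{h=1}^{2^L}\frac{|S_N(h\alpha)|}h
\ll Z_L(\alpha):=\sum_{h=1}^{2^L}\frac1h
\Big(1+\sum_{L_1\leq l\leq L}U_l(h\alpha)\Big).
$$
We have $\int_0^1Z_L\ll L^22^{\ve L}$. By Markov's inequality and the
Borel--Cantelli lemma, for almost all $\alpha$ we have
$Z_L(\alpha)\leq2^{2\ve L}$ for all large $L$. As $N\asymp2^{L/d}$, this means
that $ND_N\ll N^{2d\ve}$. Letting $\ve$ run through a sequence tending to zero
completes the proof.
\end{proof}

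\begin{proof}[Proof of Theorem~\ref{th_1}]
If $\omega$ is bounded, then every sequence as in (i) has bounded displacements
with respect to $f(x)=\gamma x^d$, and Theorem~\ref{th_2}(a) applies. If $\omega$
is unbounded, then $\omega(n)\to\infty$, and the sequence of Theorem~\ref{th_5}
shows that (i) fails.
\end{proof}

If $k(L)=k$ is kept constant in the proof of Theorem~\ref{th_5}, the same
argument gives a sequence with $|\delta_n|\leq3K(k)$ for all large $n$, and with
$ND_N=\mathcal{O}(N^{3/\sqrt k+\ve})$ for almost all $\alpha$. So the exponent in
Theorem~\ref{th_2}(a) cannot be bounded below independently of $C$.

\begin{thebibliography}{10}

\bibitem{AL}
C.~Aistleitner and G.~Larcher.
\newblock Metric results on the discrepancy of sequences $(a_n\alpha)_{n\geq1}$
modulo one for integer sequences $(a_n)_{n\geq1}$ of polynomial growth.
\newblock {\em Mathematika}, 62:478--491, 2016. arXiv:1507.00207.

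\bibitem{AL2}
C.~Aistleitner and G.~Larcher.
\newblock Additive energy and irregularities of distribution.
\newblock {\em Unif. Distrib. Theory}, 12:99--107, 2017.

\bibitem{baker}
R.~C. Baker.
\newblock Metric number theory and the large sieve.
\newblock {\em J. London Math. Soc. (2)}, 24:34--40, 1981.

\bibitem{bou}
J.~Bourgain.
\newblock A Szemer\'edi type theorem for sets of positive density in
$\mathbb{R}^k$.
\newblock {\em Israel J. Math.}, 54:307--316, 1986.

\bibitem{ckms}
C.~Chen, B.~Kerr, J.~Maynard, and I.~E. Shparlinski.
\newblock Metric theory of Weyl sums.
\newblock {\em Math. Ann.}, 385:309--355, 2023. arXiv:2011.09306.

\bibitem{fjk}
H.~Fiedler, W.~Jurkat, and O.~K\"orner.
\newblock Asymptotic expansions of finite theta series.
\newblock {\em Acta Arith.}, 32:129--146, 1977.

\bibitem{gar}
M.~Z. Garaev.
\newblock On lower bounds for the $L_1$-norm of exponential sums.
\newblock {\em Math. Notes}, 68:713--720, 2000.

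\bibitem{GK}
S.~W. Graham and G.~Kolesnik.
\newblock {\em Van der Corput's method of exponential sums}.
\newblock Cambridge University Press, Cambridge, 1991.

\bibitem{kah}
J.-P. Kahane.
\newblock {\em S\'eries de Fourier absolument convergentes}.
\newblock Springer-Verlag, Berlin, 1970.

\bibitem{khin}
A.~Khintchine.
\newblock Einige S\"atze \"uber Kettenbr\"uche, mit Anwendungen auf die Theorie
der Diophantischen Approximationen.
\newblock {\em Math. Ann.}, 92:115--125, 1924.

\bibitem{knu}
L.~Kuipers and H.~Niederreiter.
\newblock {\em Uniform distribution of sequences}.
\newblock Wiley-Interscience, New York, 1974.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan.
\newblock Hilbert's inequality.
\newblock {\em J. London Math. Soc. (2)}, 8:73--82, 1974.

\bibitem{RS}
O.~Robert and P.~Sargos.
\newblock Three-dimensional exponential sums with monomials.
\newblock {\em J. Reine Angew. Math.}, 591:1--20, 2006.

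\bibitem{wey}
H.~Weyl.
\newblock \"Uber die Gleichverteilung von Zahlen mod. Eins.
\newblock {\em Math. Ann.}, 77:313--352, 1916.

\end{thebibliography}

\end{document}
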